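\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\argmax}{arg\,max}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Two-Driver and Geometric BSDEs\\ without Invertibility or Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

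\begin{abstract}
Two-driver Backward Stochastic Differential Equations (BSDEs) go back to Pardoux and Peng and contain the geometric BSDEs of Laeven, Rosazza Gianin and Zullino. They have so far been solved by inverting the diffusion driver. We solve the scalar equation without inversion: it is enough that the diffusion driver is coercive and has nonzero Brouwer degree. This follows from an existence theorem for quadratic BSDEs whose driver is set-valued with non-convex values, or merely measurable in the diffusion coefficient, under a weak intermediate value condition. For deterministic drivers that depend only on the diffusion coefficient, the condition is necessary and sufficient for solvability with bounded data and stopping-time horizons. In particular, among single-valued drivers of Baire class one, exactly the continuous ones are solvable. As an application, we prove that symmetric non-Markovian stochastic differential games with a common state have symmetric Nash equilibria, with no continuous selection of static equilibria and no public randomization.
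\\[2mm]
\noindent\textbf{OR/MS Classification:} Probability: Diffusion; Games: Stochastic, differential; Decision analysis: Risk.
\end{abstract}

\section{Introduction}
A Backward Stochastic Differential Equation (BSDE) asks for a control that steers a diffusion exactly onto a random target. In the general form considered by Pardoux and Peng \cite{PP90}, the control enters both coefficients nonlinearly:
\begin{equation}\label{eq:2D}
Y_t=X+\int_t^Tg_1(s,Y_s,Z_s)\,ds-\int_t^Tg_2(s,Y_s,Z_s)\,dW_s .
\end{equation}
Here $W$ is an $n$-dimensional Brownian motion and, throughout this paper, $Y$ is real valued. Solvability of \eqref{eq:2D} means exact terminal controllability in control theory (\cite{P94}) and market completeness in finance.

Laeven, Rosazza Gianin and Zullino \cite{LRZ} call \eqref{eq:2D} a \emph{two-driver BSDE}. They show that it governs recursive portfolio choice and, through the \emph{geometric BSDE} (GBSDE) with $g_2=yz$, dynamic return risk measures. They solve it under logarithmic and singular quadratic (LN-Q) growth. Both \cite{PP90} and \cite{LRZ} require $g_2$ to be invertible in $z$. Inversion makes the drift a continuous function of the diffusion coefficient, and the classical existence theory (\cite{LS97,K00,BH06,B20}) then applies.

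Some natural models have no such structure. When prices react to a large investor's position, as in \cite{CM96}, the volatility of wealth need not be injective in that position. In a stochastic differential game, the drift is an equilibrium payoff of a static game parametrized by the diffusion coefficient, and the graph of static equilibria has folds (see \cite{KM86}). In both cases the drift is a multi-valued function of the diffusion coefficient, with non-convex values and possibly no continuous selection.

Drivers that are discontinuous in $y$ are treated in, e.g., \cite{J08,BEO17}. For irregularity in $z$, the results we know are of three kinds. Some produce only supersolutions (\cite{HKM14}). Some are Markovian and use the structure of a particular model (\cite{M04,HM20,ESX22}). Others assume that the set-valued driver has a continuous selection or is Hausdorff continuous (\cite{HLP97,QZ24}); Qiao and Zhang \cite{QZ24} ask whether the latter requirement can be relaxed. This leaves a basic question: \emph{which relations between drift and diffusion coefficient make a BSDE solvable?}

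To address it, we study the inclusion
\begin{equation}\label{eq:inc}
Y_t=\xi+\int_t^T\theta_s\,ds-\int_t^TV_s\,dW_s,\qquad \theta_t\in F_t(Y_t,V_t),
\end{equation}
where $F$ takes subsets of $\R$ as values. Call a number $\vartheta$ \emph{trapped} at $x=(y,v)$ if, for every $\eps>0$, each neighborhood of $x$ contains a nonempty open set on which all values of $F$ are below $\vartheta+\eps$, and one on which they are all above $\vartheta-\eps$. Our condition, denoted (IV), is that every number trapped at $x$ belongs to $F(x)$. It excludes a jump of the driver, but it allows a fold.

\medskip
\noindent\textbf{Main results.}
Theorem~\ref{th:exist} solves \eqref{eq:inc} under (IV), for random $F$ of quadratic growth and unbounded terminal values, provided that $F$ either has closed graph or does not depend on $y$. In the second case $F$ is only assumed measurable. The solutions are adapted to $W$ and satisfy the inclusion exactly, without convexification. Theorem~\ref{th:iff} shows that (IV) is also necessary for deterministic drivers $F(v)$.

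Theorem~\ref{th:2D} then solves \eqref{eq:2D} under LN-Q growth whenever $g_2$ is coercive and has nonzero degree. For $n=1$ the degree condition only says that $g_2$ is onto. For $n\ge2$ surjectivity is not enough, and Corollary~\ref{cor:fiber} gives the exact condition in the homogeneous case. To our knowledge, these are the first general existence results for \eqref{eq:2D} that do not reduce it to a BSDE with a continuous driver. Our arguments are specific to scalar $Y$. Necessity of (IV) is claimed only in the setting of Theorem~\ref{th:iff}, and uniqueness fails in general (Example~\ref{ex:nonunique}).

The proof first constructs a generalized solution, whose drift may take forbidden values only where it can be moved robustly both up and down. The set of such times may contain no interval, so one cannot simply perturb the drift there and still reach $\xi$. The key step is an optimal stopping problem that opens a thin funnel around the generalized solution at almost all of these times. Inside the funnel we solve the equation forward. For closed graphs we conclude with the Baire category method for differential inclusions (\cite{C80}), in the form based on points of continuity due to Kirchheim \cite{Ki01} (see also \cite{DS09}). Category arguments and forward concatenation are also used in the recent \cite{W26}, for a different problem: a particular system with a smooth driver.

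\medskip
\noindent\textbf{Applications.}
Theorem~\ref{th:game} gives symmetric Nash equilibria in non-Markovian symmetric games with a common state, drift control and recursive utility. It covers all such games with finitely many actions, played in mixed strategies. We also characterize the measurable drivers for which the GBSDE of a return risk measure is solvable, and we prove completeness of a market with non-monotone price impact.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prel} fixes notation and states three auxiliary lemmas. Section~\ref{sec:main} treats the inclusion \eqref{eq:inc} and Section~\ref{sec:2D} the two-driver BSDE. Sections~\ref{sec:game} and~\ref{sec:risk} contain the applications. Two auxiliary proofs are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prel}
Fix $T>0$ and an $n$-dimensional Brownian motion $W$ on $(\Omega,\F,\PP)$, with augmented natural filtration $(\F_t)_{t\in[0,T]}$ and $\F=\F_T$. Stopping times take values in $[0,T]$. We write $\mu:=d\PP\times dt$, and ``a.e.'' refers to $\mu$. We set
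\[
\|Y\|_\infty:=\big\|\sup\nolimits_t|Y_t|\big\|_{L^\infty},\qquad \|V\|_2:=\Big(\E\int_0^T|V_t|^2dt\Big)^{1/2}.
\]
As in \cite{LRZ}, $\mathcal L^\infty(\F_\tau)$ is the set of $X>0$ with $\ln X\in L^\infty(\F_\tau)$.

Let $\mathcal P$ be the $\mu$-completion of the predictable $\sigma$-algebra. A process or random field that is measurable for $\mathcal P$, or for its product with a Borel $\sigma$-algebra, agrees with a predictable one for a.e.\ $(\omega,t)$. We call it predictable too. We freely use the projection and selection theorems (\cite[Chapter III]{CV77}): a $\mathcal P\otimes\mathcal B(\R^k)$-measurable set has its projection in $\mathcal P$, and it has a predictable selection over that projection. In particular, suprema over Euclidean variables preserve predictability.

\begin{definition}
An \emph{It\^o process} is a continuous adapted process of the form
\[
Y_t=Y_0-\int_0^t\theta_s\,ds+\int_0^tV_s\,dW_s,\qquad \int_0^T(|\theta_s|+|V_s|^2)\,ds<\infty\ \text{ a.s.},
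\]
with $\theta,V$ predictable. We call $\theta$ its \emph{drift} and $V$ its \emph{diffusion coefficient}, and give them the same superscripts as $Y$. We say that $Y$ is \emph{driven by} $h$ if $\theta_t=h(t,Y_t,V_t)$ a.e.

A \emph{regular driver} is a predictable field $h(t,y,v)$, continuous in $(y,v)\in\R\times\R^n$, with
\begin{equation}\label{eq:Q}
|h(t,y,v)|\le\phi(|y|)\,(\eta_t+\gamma_t|v|^2).
\end{equation}
Here $\phi\ge1$ is continuous and nondecreasing, $\eta\ge0$ is predictable with $\int_0^T\eta_t\,dt<\infty$ a.s., and $\gamma\ge0$ is continuous and adapted.
\end{definition}

The next statement is a special case of Bahlali's domination lemma (\cite{B20}, based on \cite{EH13}).

\begin{lemma}\label{lem:dom}
Let $h^-\le h\le h^+$ be regular drivers, and let $Y^-\le Y^+$ be It\^o processes driven by $h^-$ and $h^+$. If $\xi$ is a random variable with $Y_T^-\le\xi\le Y_T^+$, there is an It\^o process $Y$ driven by $h$ with $Y_T=\xi$ and $Y^-\le Y\le Y^+$.
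\end{lemma}

The following two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:closure}
Let $Y^k$ be It\^o processes with $|\theta^k|\le\phi(|Y^k|)(\eta+\gamma|V^k|^2)$. Suppose that, almost surely, the paths of the $Y^k$ are uniformly bounded and converge pointwise to those of $Y$. Suppose also that $\int_0^T|V^k-V|^2dt\to0$ in probability. Then $Y$ is an It\^o process with diffusion coefficient $V$. Along a subsequence, $V^k\to V$ and $\liminf\theta^k\le\theta\le\limsup\theta^k$ a.e.
\end{lemma}

\begin{lemma}\label{lem:ode}
Let $\sigma\le\tau$ be stopping times. Let $\Phi^-_t(\lambda)\le\Phi^+_t(\lambda)$ be predictable fields on $[\sigma,\tau)\times[0,1]$, respectively lower and upper semicontinuous in $\lambda$. Assume $|\Phi^\pm_t|\le c_t$, where $c\ge1$ is predictable and a.s.\ integrable over compact subintervals of $[\sigma,\tau)$. Then there is an adapted, locally absolutely continuous process $\lambda$ on $[\sigma,\tau)$, with values in $[0,1]$ and $\lambda_\sigma=0$, such that a.e.
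\[
\dot\lambda_t\ge\Phi_t^-(\lambda_t)\ \text{ on }\{\lambda<1\},\qquad \dot\lambda_t\le\Phi_t^+(\lambda_t)\ \text{ on }\{\lambda>0\}.
\]
\end{lemma}

\section{Main Results on Set-Valued Drivers}\label{sec:main}
\subsection{From two-driver BSDEs to inclusions}
Consider positive solutions of \eqref{eq:2D} and put
\begin{equation}\label{eq:log}
\chi(t,y,z):=e^{-y}g_2(t,e^y,z),\qquad f(t,y,z):=e^{-y}g_1(t,e^y,z)+\tfrac12|\chi(t,y,z)|^2 .
\end{equation}
By It\^o's formula, $\ln Y$ solves \eqref{eq:inc} with $\xi=\ln X$ and
\begin{equation}\label{eq:F}
F_t(y,v):=\{f(t,y,z):\ \chi(t,y,z)=v\}.
\end{equation}
Conversely, a solution of this inclusion gives a solution of \eqref{eq:2D} after a predictable selection of $z$. In this section $F$ is a general set-valued map. A \emph{solution} is an It\^o process with $\theta_t\in F_t(Y_t,V_t)$ a.e.

\subsection{Assumptions}
We write $x=(y,v)$ and often omit $(\omega,t)$. Conditions on $F$ are required for a.e.\ $(\omega,t)$.
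\begin{itemize}
\item[(F1)] The sets $F_t(x)\subset\R$ are nonempty, and $\{(\omega,t,x,\vartheta):\vartheta\in F_t(\omega,x)\}$ is measurable for $\mathcal P\otimes\mathcal B(\R^{n+2})$.
\item[(F2)] There are regular drivers $h^\pm$ with $F_t(x)\subset[h^-(t,x),h^+(t,x)]$. We let $\phi,\eta,\gamma$ serve for both in \eqref{eq:Q}.
\item[(F3)] Either (a) $F_t$ has closed graph for a.e.\ $(\omega,t)$, or (b) $F$ does not depend on $y$.
\end{itemize}
Let $\bar F_t$ be the map whose graph is the closure of the graph of $F_t$ in $\R^{n+2}$. Put $F^-:=\min\bar F$ and $F^+:=\max\bar F$, and define
\begin{equation}\label{eq:ab}
a(x):=\limsup_{x'\to x}F^-(x'),\qquad b(x):=\liminf_{x'\to x}F^+(x'),
\end{equation}
where $x'=x$ is allowed. The functions $F^+$ and $a$ are upper semicontinuous, $F^-$ and $b$ are lower semicontinuous, and $a(x),b(x)\in\bar F(x)$.

These four fields are predictable. Indeed, $\arctan F^+(x)$ is the decreasing limit, as $r\uparrow\infty$, of $\sup\{\arctan\vartheta-r|x-x'|:\vartheta\in F(x')\}$, which is predictable and Lipschitz in $x$. The same reasoning applies to $F^-$. Then $\arctan a$ and $\arctan b$ are the limits of
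\begin{equation}\label{eq:conv}
\begin{aligned}
a_r(x)&:=\sup_{x'}\{\arctan F^-(x')-r|x-x'|\}+1/r,\\
b_r(x)&:=\inf_{x'}\{\arctan F^+(x')+r|x-x'|\}-1/r.
\end{aligned}
\end{equation}

A number $\vartheta$ is \emph{trapped} at $x$ if $b(x)\le\vartheta\le a(x)$; this agrees with the description in the introduction. It is \emph{free} at $x$ if $a(x)<\vartheta<b(x)$. The intermediate value condition reads:
\begin{itemize}
\item[(IV)] Every number trapped at $x$ belongs to $F_t(x)$.
\end{itemize}
It holds, for instance, for continuous functions and for closed graphs with convex values.

\subsection{Existence}
\begin{theorem}\label{th:exist}
Assume (F1)--(F3) and (IV). Let $Y^-\le Y^+$ be It\^o processes driven by $h^-$ and $h^+$, and let $\xi$ be a random variable with $Y_T^-\le\xi\le Y_T^+$. For every $\eps>0$, the inclusion \eqref{eq:inc} has a solution with $Y^--\eps\le Y\le Y^++\eps$.
\end{theorem}

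The theorem follows by combining Proposition~\ref{prop:gen} and Theorem~\ref{th:exact} below. We first record an explicit version, using the dominating process of \cite{BE13,B20}. For nonnegative predictable $\alpha,\beta$ with a.s.\ finite time integrals, set
\[
B_t:=\int_0^t\beta_s\,ds,\qquad A_t:=\int_0^t\alpha_se^{B_s}ds .
\]

\begin{corollary}\label{cor:growth}
Assume (F1), (F3) and (IV). Suppose that, for some $p\ge1$,
\[
|\vartheta|\le\alpha_t+\beta_t|y|+\tfrac p2|v|^2\ \text{ for all }\vartheta\in F_t(y,v),\qquad \E\big[e^{p(e^{B_T}|\xi|+A_T)}\big]<\infty .
\]
Then \eqref{eq:inc} has a solution with $|Y|\le U+1$, where
\[
U_t:=e^{-B_t}\Big(\tfrac1p\ln\E\big[e^{p(e^{B_T}|\xi|+A_T)}\,\big|\,\F_t\big]-A_t\Big).
\]
In particular, $Y$ is bounded if $\xi,A_T,B_T$ are. If all $\vartheta\in F_t(y,v)$ satisfy $\vartheta\ge|v|^2/2$, then $|\xi|$ may be replaced by $\xi^+$ throughout, the bounds becoming $\ln\E[e^\xi|\F_t]-1\le Y_t\le U_t+1$.
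\end{corollary}
\begin{proof}
We have $U\ge0$ and $U_T=|\xi|$. By It\^o's formula, $U$ is driven by $h^+:=\alpha_t+\beta_t|y|+\frac p2e^{B_t}|v|^2$. Apply Theorem~\ref{th:exist} with $h^-=-h^+$ and $Y^\pm=\pm U$. For the last claim take $h^-=|v|^2/2$ and $Y^-_t=\ln\E[e^\xi|\F_t]$. Then $Y^-\le U$, because $e^U$ is a positive supermartingale with $e^{U_T}\ge e^\xi$.
\end{proof}

\subsection{Generalized solutions}
In this subsection and the next two we assume (F1), (F2) and (IV).

\begin{definition}
A \emph{generalized solution} is an It\^o process such that, a.e., $\theta_t$ belongs to $F_t(Y_t,V_t)$ or is free at $(Y_t,V_t)$. Its \emph{margin} is the process
\[
m_t:=\tfrac12\big(\min\{1,\ \theta_t-a_t(Y_t,V_t),\ b_t(Y_t,V_t)-\theta_t\}\big)^+ .
\]
\end{definition}
Thus a generalized solution satisfies the inclusion a.e.\ on $\{m=0\}$. The next lemma adapts the classical proof of Hahn's insertion theorem.

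\begin{lemma}\label{lem:G}
There are predictable fields $G^-\le G^+$, respectively lower and upper semicontinuous in $x$, such that every number in $[G^-(x),G^+(x)]$ belongs to $F(x)$ or is free at $x$. Moreover, $G^+$ is the decreasing limit of regular drivers $G_k$ with $h^-\le G_k\le h^+$.
\end{lemma}
\begin{proof}
Fix $x$. The function $r\mapsto a_r(x)$ in \eqref{eq:conv} is continuous on $(0,\infty)$ and decreases strictly from $+\infty$ to $\arctan a(x)$. Likewise, $b_r(x)$ is continuous in $r$ and increases strictly from $-\infty$ to $\arctan b(x)$. Set
\[
G^-:=\tan\Big(\sup_{r>0}\,a_r\wedge b_r\Big),\qquad G^+:=\tan\Big(\inf_{r>0}\,a_r\vee b_r\Big).
\]
It suffices to use rational $r$, so these fields are predictable, and they are semicontinuous as stated.

If $b(x)\le a(x)$, the two curves do not meet, and $[G^-(x),G^+(x)]=[b(x),a(x)]\subset F(x)$ by (IV). If $a(x)<b(x)$, they cross exactly once, and $G^-(x)=G^+(x)\in(a(x),b(x))$. Finally, enumerate the positive rationals as $(r_j)$ and take
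$G_k:=\tan\big(\arctan h^+\wedge\min_{j\le k}(a_{r_j}\vee b_{r_j})\big)$.
\end{proof}

\begin{proposition}\label{prop:gen}
For $Y^\pm$ and $\xi$ as in Theorem~\ref{th:exist}, there is a generalized solution with $Y_T=\xi$ and $Y^-\le Y\le Y^+$.
\end{proposition}
\begin{proof}
Starting from $Y^0:=Y^+$, Lemma~\ref{lem:dom} gives It\^o processes $Y^k$ driven by $G_k$, with $Y_T^k=\xi$ and $Y^-\le Y^k\le Y^{k-1}$. Let $Y$ be their limit. We show that $V^k$ converges, by Kobylanski's argument \cite{K00}.

For large $N$, let $\rho:=T\wedge\inf\{t:|Y_t^-|+|Y_t^+|+\gamma_t+\int_0^t\eta_sds\ge N\}$. On $[0,\rho]$ we have $|Y^k|\le N$ and $|\theta^k|\le c(\eta+|V^k|^2)$, with $c:=N\phi(N)$. It\^o's formula for $e^{(2c+2)Y^k}$ shows that $V^k\mathbb I_{[0,\rho]}$ is bounded in $L^2(\mu)$. Let $V$ be a weak limit point. For $j<k$, on $[0,\rho]$,
\[
|\theta^j-\theta^k|\le2c\eta+5c\big(|V^j-V^k|^2+|V^j-V|^2+|V|^2\big).
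\]
Define $\psi$ by $\psi(0)=0$ and $\psi'(u)=(e^{20cu}-1)/(10c)$, so that $\frac12\psi''-10c\psi'=1$. With $\Delta:=Y^j-Y^k\ge0$, It\^o's formula yields
\begin{align*}
&\E\int_0^\rho\big(\tfrac12\psi''-5c\psi'\big)(\Delta)\,|V^j-V^k|^2dt\\
&\qquad\le\E\psi(\Delta_\rho)+\E\int_0^\rho\psi'(\Delta)\big(2c\eta+5c|V^j-V|^2+5c|V|^2\big)dt .
\end{align*}
Let $k\to\infty$ along the weakly convergent subsequence. The weight on the left is positive, is bounded and converges a.e., so weak lower semicontinuity gives
\[
\E\int_0^\rho|V^j-V|^2dt\le\E\psi(Y^j_\rho-Y_\rho)+\E\int_0^\rho\psi'(Y^j-Y)(2c\eta+5c|V|^2)\,dt .
\]
The right-hand side tends to $0$ as $j\to\infty$. Since a.s.\ $\rho=T$ for large $N$, the limits $V$ fit together and Lemma~\ref{lem:closure} applies.

For $k\ge j$ we have $G^-(Y^k,V^k)\le\theta^k\le G_j(Y^k,V^k)$. Letting $k\to\infty$ and then $j\to\infty$ gives $G^-(Y,V)\le\theta\le G^+(Y,V)$. Lemma~\ref{lem:G} completes the proof.
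\end{proof}

\subsection{Opening a funnel}
We now construct a small positive process $D$ that returns to zero with certainty. Where the margin is positive, $D$ may decrease at the rate allowed by the margin. Elsewhere it increases faster than any value of $F$ could move the solution.

\begin{proposition}\label{prop:funnel}
Let $Y$ be a generalized solution, let $s\le s'$ be stopping times, and let $\eps\in(0,1)$. There are finitely many stopping times
$s\le\sigma_1\le\tau_1\le\dots\le\sigma_l\le\tau_l\le s'$,
predictable processes $D,q,w$ on $I:=\bigcup_i[\sigma_i,\tau_i)$, and a predictable set $E\subset I\cap\{m>0\}$, with the following properties. We write $x^\lambda:=(Y+\lambda D,V+\lambda w)$.
\begin{itemize}
\item[(i)] $0<D\le\eps$ on $I$, $\|w\mathbb I_I\|_2\le\eps$, and $\int_I|q|dt<\infty$ a.s. On each nonempty $[\sigma_i,\tau_i)$ we have $dD=-q\,dt+w\,dW$, and $D_t\to0$ as $t\uparrow\tau_i$.
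\item[(ii)] On $E$ we have $q\le m$, and every number in $[\theta-m,\theta+m]$ is free at $x^\lambda$ for $|\lambda|\le1$.
\item[(iii)] On $I\setminus E$ we have $|\vartheta-\theta|<-q$ whenever $|\lambda|\le1$ and $F^-(x^\lambda)\le\vartheta\le F^+(x^\lambda)$.
\item[(iv)] The part of $(s,s']\cap\{m>0\}$ outside $E\cap\{q\ge m-\eps\}$ has $\mu$-measure at most $\eps$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: Constants.}
Let $\rho:=T\wedge\inf\{t:|Y_t|+\gamma_t+\int_0^t(\eta+|\theta|+|V|^2)du\ge N\}$, with $N\ge1$ so large that $\mu((\rho,T])\le\eps/4$. Replace $s'$ by $s'\wedge(s\vee\rho)$. Put $c:=2N\phi(N+1)$ and $\kappa:=1+|\theta|+c(\eta+|V|^2)$. By (F2), on $(s,s']$,
\begin{equation}\label{eq:kappa}
|\vartheta-\theta|<\kappa+c|u|^2\quad\text{if }|y-Y|\le1\text{ and }F^-(y,V+u)\le\vartheta\le F^+(y,V+u).
\end{equation}

For $r\in(0,1)$, let $J$ be the set of points of $(s,s']\cap\{m>0\}$ at which two things hold: $\kappa\le1/r$, and every number in $[\theta-m,\theta+m]$ is free at every $(y,v)$ with $|y-Y|\le r$ and $|v-V|\le r$. By the semicontinuity of $a$ and $b$, these sets increase to $(s,s']\cap\{m>0\}$ as $r\downarrow0$. Fix $r$ so that the remainder has measure at most $\eps/4$, and set
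\[
K:=c+\frac{1+1/r}{r^2},\qquad k:=m\,\mathbb I_J-\kappa\,\mathbb I_{J^c}.
\]

\emph{Step 2: Optimal stopping.}
Let $0<\Delta\le r\wedge\eps$ and $s_j:=(s+j\Delta)\wedge s'$. For each of the finitely many cells $[s_{j-1},s_j]$, define
\[
R_t:=\exp\Big(-2K\int_0^tk_u\mathbb I_{(s_{j-1},s_j]}(u)\,du\Big),\qquad S_t:=\essinf_{\tau\ge t}\E[R_\tau|\F_t].
\]
The process $R$ is continuous, bounded and bounded away from zero. By \cite{EKPPQ97}, $S$ is continuous and $dS=d\Gamma+\zeta\,dW$, where $\|\zeta\|_2<\infty$ and $\Gamma$ is continuous, nondecreasing and carried by $\{S=R\}$. On the cell, set
\[
D:=\frac1{2K}\ln\frac RS,\qquad w:=-\frac{\zeta}{2KS},\qquad q:=k-K|w|^2 .
\]
Since $k\le1$, we have $0\le D\le\Delta$. Also $D_{s_j}=0$, and It\^o's formula gives
\begin{equation}\label{eq:D}
dD=-q\,dt+w\,dW-\frac{d\Gamma}{2KS}.
\end{equation}

We claim that $D>0$ a.e.\ on $J$. As $D\ge0$, Tanaka's formula shows that $\int\mathbb I_{\{D=0\}}dD$ is half the local time of $D$ at zero, so it is nondecreasing. Its martingale part therefore vanishes, that is, $w=0$ a.e.\ on $\{D=0\}$. Then \eqref{eq:D} forces $k\le0$ a.e.\ on $\{D=0\}$. Since $k>0$ on $J$, the claim follows.

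Next apply It\^o's formula to $D^2$. Using $D\,d\Gamma=0$ and $q\le1$, we obtain
\[
\E\int_{s_{j-1}}^{s_j}|w|^2dt\le2\,\E\int_{s_{j-1}}^{s_j}Dq\,dt\le2\Delta\,\E[s_j-s_{j-1}].
\]
Summing over the cells gives $\|w\|_2^2\le2\Delta T$. The constants $r$ and $K$ do not depend on $\Delta$. We can thus fix $\Delta$ so small that $\|w\|_2\le\eps$ and $\mu(|w|>r\text{ or }K|w|^2>\eps)\le\eps/4$.

\emph{Step 3: The intervals.}
Given $\nu>0$, consider in each cell the successive intervals that start as soon as $D\ge\nu$ and end at the next zero of $D$. Each path has finitely many of them, and they cover $\{D\ge\nu\}$. Keep the first $M$ in each cell, and let those that do not occur be empty intervals at $s_j$. For $\nu$ small and then $M$ large, their union $I$ satisfies $\mu(\{D>0\}\setminus I)\le\eps/4$.

Let $E:=I\cap J\cap\{|w|\le r\}$. Property (i) follows from \eqref{eq:D}, property (ii) from the definition of $J$, and property (iv) from the four estimates by $\eps/4$. On $I\setminus J$ we have $-q=\kappa+K|w|^2\ge\kappa+c|w|^2$. On $(I\cap J)\setminus E$ we have $|w|>r$, hence $-q\ge K|w|^2-1\ge1/r+c|w|^2\ge\kappa+c|w|^2$. Together with \eqref{eq:kappa}, this gives (iii).
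\end{proof}

\subsection{From generalized solutions to solutions}
\begin{theorem}\label{th:exact}
Assume (F1)--(F3) and (IV). For every generalized solution $Y^\circ$ and every $\eps>0$, there is a solution $Y$ with
\[
Y_0=Y_0^\circ,\qquad Y_T=Y_T^\circ,\qquad \|Y-Y^\circ\|_\infty+\|V-V^\circ\|_2\le\eps .
\]
\end{theorem}

We treat the two alternatives in (F3) separately.

\begin{proof}[Proof when $F$ has closed graph]
\emph{Step 1: A positive margin permits a large change of drift.}
Let $Y$ be a generalized solution and $\eps'\in(0,1)$. We construct a generalized solution $Y'$ with the same initial and terminal values such that
\begin{equation}\label{eq:osc}
\|Y'-Y\|_\infty\le\eps',\qquad\|V'-V\|_2\le\eps',\qquad\mu\big(|\theta'-\theta|<m-\eps'\big)\le\eps' .
\end{equation}
Apply Proposition~\ref{prop:funnel} on $[0,T]$ with tolerance $\eps'$. For $\lambda\in[0,1]$, define the interval
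\[
\Theta(\lambda):=\{\theta-m\}\ \text{ on }E,\qquad \Theta(\lambda):=[G^-(x^\lambda),G^+(x^\lambda)]\ \text{ on }I\setminus E,
\]
and let $[\Phi^-(\lambda),\Phi^+(\lambda)]:=(\theta+\lambda q-\Theta(\lambda))/D$. By (i) and (iii), Lemma~\ref{lem:ode} applies on each $[\sigma_i,\tau_i)$ and provides a process $\lambda$. Set $Y':=Y+\lambda D$ on $I$ and $Y':=Y$ elsewhere. This process is continuous, because $\lambda_{\sigma_i}=0$ and $D$ vanishes at $\tau_i$. On $I$,
\[
(Y',V')=x^\lambda,\qquad \theta'=\theta+\lambda q-D\dot\lambda .
\]
Recall that $\dot\lambda=0$ a.e.\ on the level sets of $\lambda$. The following statements hold a.e.\ on $I$.
\begin{itemize}
\item On $\{0<\lambda<1\}$ we have $\theta'\in\Theta(\lambda)$. By (ii) and Lemma~\ref{lem:G}, $\theta'$ belongs to $F(x^\lambda)$ or is free at $x^\lambda$.
\item On $\{\lambda=0\}$ we have $(Y',V',\theta')=(Y,V,\theta)$ and $\Phi^-(0)\le0$. This case does not occur on $E$, where $\Phi^-(0)=m/D>0$.
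\item On $\{\lambda=1\}$ we have $\theta'=\theta+q$ and $\Phi^+(1)\ge0$, that is, $\min\Theta(1)\le\theta+q$. By (iii), this case occurs only on $E$. There it gives $-m\le q\le m$, so $\theta'$ is free at $x^1$ by (ii).
\end{itemize}
In particular, $\theta'$ lies between $h^-(Y',V')$ and $h^+(Y',V')$. It is therefore integrable up to each $\tau_i$, and $Y'$ is a generalized solution. On $E$, $\theta'-\theta$ equals $-m$ or $q$. Thus \eqref{eq:osc} follows from (i) and (iv).

\emph{Step 2: Category.}
Let $\mathcal X_0$ be the set of pairs $(Y,V)$, where $Y$ is a generalized solution with the same initial and terminal values as $Y^\circ$ and $\|Y-Y^\circ\|_\infty+\|V-V^\circ\|_2<\eps$. Let $\mathcal X$ be its closure for the metric $\|Y-Y'\|_\infty+\|V-V'\|_2$. This is a nonempty complete metric space. By Lemma~\ref{lem:closure}, each of its elements is an It\^o process together with its diffusion coefficient.

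The drift defines a map $\Psi:\mathcal X\to L^0(\mu)$, the target carrying the metric of convergence in measure. With $t_j:=(t-1/j)^+$, the maps
\[
\Psi_j(Y,V)_t:=j\int_{t_j}^t\theta_s\,ds=j\Big(Y_{t_j}-Y_t+\int_{t_j}^tV_s\,dW_s\Big)
\]
are continuous. They converge pointwise to $\Psi$ by Lebesgue's differentiation theorem. By Baire's theorem, a pointwise limit of continuous maps from a nonempty complete metric space to a separable metric space has a point of continuity (\cite[Theorem~24.14]{Ke95}). Let $(Y,V)$ be such a point for $\Psi$.

Take $(Y^k,V^k)\in\mathcal X_0$ converging to $(Y,V)$. Apply Step~1 to $Y^k$, with tolerances $\eps_k\to0$ so small that the perturbed processes stay in $\mathcal X_0$. These also converge to $(Y,V)$. Hence both sequences of drifts converge in measure to $\theta$, and \eqref{eq:osc} shows that the margins $m^k$ tend to zero in measure. Since $a(x),b(x)\in F(x)$,
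\[
1\wedge\operatorname{dist}\big(\theta^k,F(Y^k,V^k)\big)\le2m^k .
\]
Along a subsequence all these convergences hold a.e. As the graph is closed, $\theta\in F(Y,V)$ a.e.
\end{proof}

Without a closed graph, a limit of approximate solutions is of no use. We instead solve the inclusion exactly on intervals that are never modified again.

\begin{proof}[Proof when $F$ does not depend on $y$]
\emph{Step 1: An exact solution inside the funnel.}
Write $Y$ for $Y^\circ$ in this step. Apply Proposition~\ref{prop:funnel} on some $[s,s']$ with tolerance $\eps'$, and consider one of the intervals $[\sigma,\tau)$, on the event that it is nonempty. We construct $Y'=Y+\Delta$ on $[\sigma,\tau]$ such that
\begin{equation}\label{eq:exactpiece}
\Delta_\sigma=\Delta_\tau=0,\qquad|\Delta|\le\eps',\qquad|V'-V|\le|w|+\eps',\qquad\theta'\in F(V').
\end{equation}

We proceed in phases, starting at $\varsigma_1:=\sigma$. Suppose that $\varsigma_i<\tau$ and $|\Delta_{\varsigma_i}|<D_{\varsigma_i}$. Let $\iota\in\{-1,1\}$ be the sign of $\Delta_{\varsigma_i}$, with $\iota=1$ at zero, and let $d_i:=D_{\varsigma_i}-|\Delta_{\varsigma_i}|\in(0,\eps']$. On $(\varsigma_i,\tau)$ choose predictable $V',\theta'$ with
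\begin{equation}\label{eq:select}
V'=V+\iota w+e,\qquad|e|\le2^{-i}d_i,\qquad\theta'\in F(V'),\qquad\iota(\theta'-\theta)\ge q .
\end{equation}
Such a choice exists. Off $E$, take $e=0$ and any value of $F$, by (iii). On $E$, property (ii) gives $F^+(V+w)>\theta+m$ and $F^-(V-w)<\theta-m$. The graph of $F$ is dense in that of $\bar F$, and $q\le m$, so \eqref{eq:select} can again be met.

Run $dY'=-\theta'dt+V'dW$ forward. Then
\[
d(D-\iota\Delta)=\big(\iota(\theta'-\theta)-q\big)dt-\iota e\,dW,
\]
and the $dt$-term is nonnegative. The phase ends at the first time $\varsigma_{i+1}$ at which either $\iota\Delta\le-D/2$ or $|\int_{\varsigma_i}^{\cdot}e\,dW|\ge d_i/2$. During the phase,
\[
D-\iota\Delta\ge d_i/2\qquad\text{and}\qquad\iota\Delta\ge-D/2 .
\]
Hence $|\Delta|<D$ and $D\ge d_i/3$. As $D$ vanishes at $\tau$, we have $\varsigma_{i+1}<\tau$, and the construction continues.

By Doob's inequality, the probability that phase $i$ ends for the second reason is at most $4^{1-i}T$. By the Borel--Cantelli lemma, only finitely many phases do so. Thus, for large $i$, the ratio $\Delta_{\varsigma_i}/D_{\varsigma_i}$ alternates between $1/2$ and $-1/2$. The coefficients of $\Delta$ are pathwise integrable by (F2), so $\Delta$ has a limit at $\varsigma_\infty:=\lim_i\varsigma_i$. Therefore $D$ tends to zero at $\varsigma_\infty$. This means that $\varsigma_\infty=\tau$ and $\Delta_\tau=0$, which proves \eqref{eq:exactpiece}.

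\emph{Step 2: Exhaustion.}
Apply Step~1 on $[0,T]$. Outside the resulting intervals, $Y^\circ$ is unchanged. Apply Step~1 again to $Y^\circ$ on each of the finitely many stochastic intervals between, before and after them, and continue in this way. Choose the tolerances so that, at stage $j$, the uncovered part of $\{m^\circ>0\}$ has measure at most $2^{-j}$, and the modifications made have total norm $\|\Delta\|_\infty+\|V'-V^\circ\|_2\le2^{-j}\eps$.

The processes obtained at the successive stages converge in these norms. The modifications have disjoint supports, so the drifts and diffusion coefficients are eventually constant at a.e.\ $(\omega,t)$. By Lemma~\ref{lem:closure}, the limit is an It\^o process with these limiting coefficients. It satisfies the inclusion on all the modified intervals. Outside them it has the coefficients of $Y^\circ$, and $m^\circ=0$ a.e., so the inclusion holds there too.
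\end{proof}

\subsection{Necessity}
In this subsection $F$ is deterministic and depends only on $v$. We assume that it has nonempty values and a Borel graph, and that $|\vartheta|\le C(1+|v|^2)$ for all $\vartheta\in F(v)$. We call $F$ \emph{solvable} if, for every stopping time $\tau$ and every $\xi\in L^\infty(\F_\tau)$, there is a bounded It\^o process with $Y_\tau=\xi$ and $\theta\in F(V)$ a.e.\ on $(0,\tau]$.

\begin{theorem}\label{th:iff}
$F$ is solvable if and only if it satisfies (IV). If (IV) fails and $\bar F(0)$ is a singleton, then solvability already fails with $\tau=T$.
\end{theorem}
\begin{proof}
Assume (IV). Apply Corollary~\ref{cor:growth} to the driver equal to $F$ on $(0,\tau]$ and to $\{0\}$ afterwards. The solution is bounded and is a martingale after $\tau$, so $Y_\tau=\xi$.

Now suppose that $\vartheta_0\notin F(v_0)$ is trapped at $v_0$. Let
\[
\tau:=T\wedge\inf\{t:|W_t|=1\},\qquad \bar Y_t:=v_0\cdot W_t-\vartheta_0t,\qquad\xi:=\bar Y_\tau,
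\]
and let $Y$ be a bounded solution on $[0,\tau]$. Fix $\eps>0$. As $b(v_0)\le\vartheta_0$, there is $v$ with $|v-v_0|<\eps$ and $F^+(v)<\vartheta_0+\eps$. By upper semicontinuity and quadratic growth, there is $K>0$ such that
\[
F^+(v')\le\vartheta_0+\eps+K|v'-v|^2\qquad\text{for all }v'\in\R^n .
\]
The process $U_t:=\bar Y_t+(v-v_0)\cdot W_t+\eps+\eps(T-t)$ has drift $\vartheta_0+\eps$ and diffusion coefficient $v$, and $U_\tau\ge\xi$. By It\^o's formula, $e^{2K(Y-U)}$ is a bounded submartingale on $[0,\tau]$ with terminal value at most $1$. Hence $Y\le U\le\bar Y+\eps(2+T)$. Letting $\eps\downarrow0$ gives $Y\le\bar Y$.

The inequality $a(v_0)\ge\vartheta_0$ gives $Y\ge\bar Y$ in the same way. Thus $V=v_0$ and $\theta=\vartheta_0$ a.e.\ on $(0,\tau]$, a set of positive measure. This contradicts $\vartheta_0\notin F(v_0)$.

Finally, let $\bar F(0)=\{\vartheta_1\}$, and take the terminal value $\bar Y_\tau-\vartheta_1(T-\tau)$ at time $T$. For every $\eps>0$ there is $K$ with $|F^\pm(v')-\vartheta_1|\le\eps+K|v'|^2$ for all $v'$. The same comparison on $[\tau,T]$, now with $\bar Y_\tau-\vartheta_1(t-\tau)\pm\eps(T-t)$, shows that a bounded solution has $Y_\tau=\bar Y_\tau$. We have just seen that this is impossible.
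\end{proof}

\section{Two-Driver BSDEs}\label{sec:2D}
We return to \eqref{eq:2D}, with $y>0$ and $z\in\R^n$. A solution is a pair $(Y,Z)$, with $Y$ a positive It\^o process and $Z$ predictable, that satisfies the equation and $\int_0^T|Z_t|^2dt<\infty$ a.s. We assume:
\begin{itemize}
\item[(G1)] $g_1,g_2$ are predictable and continuous in $(y,z)$. For some $\delta\ge0$, and $\alpha,\beta$ as in Corollary~\ref{cor:growth},
\[
|g_1(t,y,z)|\le\alpha_ty+\beta_ty|\ln y|+\delta\,|g_2(t,y,z)|^2/y .
\]
\item[(G2)] There are constants $K>0$ and $c\ge0$ with $|g_2(t,y,z)|\ge y(K|z|-c)$. The proper map $g_2(t,y,\cdot):\R^n\to\R^n$ has nonzero Brouwer degree.
\end{itemize}

\begin{theorem}\label{th:2D}
Assume (G1) and (G2), and let $p:=1+2\delta$. Let $X>0$ satisfy
\[
\E\big[(X\vee X^{-1})^{pe^{B_T}}e^{pA_T}\big]<\infty .
\]
If $g_1\ge0$, then $X\vee X^{-1}$ may be replaced by $X\vee1$. Then \eqref{eq:2D} has a solution such that $\ln Y$ obeys the bounds of Corollary~\ref{cor:growth} with $\xi=\ln X$. In particular, $Y$ is bounded and bounded away from zero if $X\in\mathcal L^\infty(\F_T)$ and $A_T,B_T$ are bounded.
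\end{theorem}
\begin{proof}
Define $f,\chi,F$ by \eqref{eq:log} and \eqref{eq:F}. The map $(y,z)\mapsto(y,\chi,f)$ is continuous and proper, so $F$ has closed graph. The distance to this graph is an infimum over a countable set of $(y,z)$, so the graph is measurable. The values of $F$ are nonempty because the degree is nonzero. The growth bounds of Corollary~\ref{cor:growth} follow from (G1).

It remains to check (IV). Fix $(\omega,t)$, $x=(y,v)$ and $\vartheta\notin F(x)$. The fiber $\{z:\chi(y,z)=v\}$ is compact, so $|f(y,\cdot)-\vartheta|>2\eps$ on it for some $\eps>0$. Let $O$ be an open ball containing the fiber, and set
\[
O^\pm:=\{z\in O:\ \pm(f(y,z)-\vartheta)>2\eps\}.
\]
These disjoint open sets cover the fiber. By additivity of the degree (see \cite{D85}), one of the numbers $\deg(\chi(y,\cdot),O^\pm,v)$ is nonzero.

Suppose it is the one for $O^+$. The degree is stable under uniformly small perturbations. Hence, for $(y',v')$ near $x$, the equation $\chi(y',z)=v'$ has a solution in $O^+$, and there $f(y',z)>\vartheta+\eps$. Thus $b(x)>\vartheta$. In the other case we get $a(x)<\vartheta$. In either case $\vartheta$ is not trapped.

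Corollary~\ref{cor:growth} now solves the inclusion. Select $Z$ predictably so that $(f,\chi)=(\theta,V)$, and exponentiate. Finally, $K|Z|\le|V|+c$ gives the integrability of $Z$.
\end{proof}

\begin{remark}
The degree in (G2) is nonzero in each of the following cases: $g_2$ is injective in $z$, as in \cite{PP90,LRZ}; $z\cdot g_2>0$ for large $|z|$; $g_2$ is odd in $z$ for large $|z|$, by Borsuk's theorem; $n=1$ and $g_2$ is onto. A term linear in $|z|$ in the growth of $g_1$, as allowed in \cite{LRZ}, is absorbed by Young's inequality.
\end{remark}

For homogeneous drivers we can say exactly which $g_2$ are admissible. Let $\chi:\R^n\to\R^n$ be continuous and onto, with $|\chi(z)|\ge K|z|-c$. We say that $\chi$ is \emph{open at} a set $C\subset\chi^{-1}(v)$ if it maps every neighborhood of $C$ onto a neighborhood of $v$. We call \eqref{eq:2D} solvable if, for every stopping time $\tau$ and every $X\in\mathcal L^\infty(\F_\tau)$, it has a solution on $[0,\tau]$ with $\ln Y$ bounded.

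\begin{corollary}\label{cor:fiber}
The following statements are equivalent.
\begin{itemize}
\item[(i)] Equation \eqref{eq:2D} with $g_1=yg(z)$ and $g_2=y\chi(z)$ is solvable for every bounded continuous $g$.
\item[(ii)] Whenever a fiber of $\chi$ is split into two disjoint compact sets, $\chi$ is open at one of them.
\end{itemize}
\end{corollary}
\begin{proof}
Here $F(v)=\{g(z)+|v|^2/2:\chi(z)=v\}$ has closed graph, and we use Theorem~\ref{th:iff}. Assume (ii) and let $\vartheta\notin F(v)$. Split the fiber according to the sign of $g+|v|^2/2-\vartheta$. Openness at the positive part gives $b(v)>\vartheta$, and openness at the negative part gives $a(v)<\vartheta$. So (IV) holds.

If (ii) fails at $v$, the two parts have neighborhoods $O^\pm$ with disjoint closures whose images are not neighborhoods of $v$. Choose a bounded continuous $g$ equal to $\pm1$ on $O^\pm$. By properness, the fibers over points near $v$ lie in $O^+\cup O^-$. There are points $v'$ arbitrarily close to $v$ outside $\chi(O^+)$, and at these $F(v')=\{|v'|^2/2-1\}$. Hence $b(v)\le|v|^2/2-1$. Likewise, $a(v)\ge|v|^2/2+1$. So $|v|^2/2$ is trapped at $v$ but does not belong to $F(v)$.
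\end{proof}

\begin{example}[Surjectivity is not enough]
Identify $\R^2$ with $\mathbb C$. Let $\chi(z):=\zeta^2/|\zeta|$ with $\zeta:=z_1+i|z_2|$, and $\chi(0):=0$. This map is Lipschitz and onto, and $|\chi(z)|=|z|$. The fiber over $1$ consists of the points $(\pm1,0)$. Small neighborhoods of these points are mapped into opposite closed half-planes. So condition (ii) fails.
\end{example}

\begin{example}[Non-uniqueness]\label{ex:nonunique}
Let $n=1$, $g_1=yz$, $g_2=y(z-2\sin z)$ and $X=1$. Let $z_0$ be the positive zero of $z-2\sin z$. Every $\vartheta\in(-z_0,z_0)$ is free at $v=0$, so $\vartheta(T-t)$ is a generalized solution of the logarithmic equation. By Theorem~\ref{th:exact}, each point of $(e^{-z_0T},e^{z_0T})$ is the initial value of a solution of \eqref{eq:2D}.
\end{example}

\section{A Stochastic Game Application}\label{sec:game}
\subsection{Formulation}
Finitely many identical players observe a common state and control its drift. We use the weak formulation, in which the state is $W$. A strategy is a predictable process with values in a nonempty compact convex set $\mathcal U\subset\R^k$. Suppose that one player uses $u$ while all the others use $u'$. That player's utility is $\exp(Y^{u,u'})$, where
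\begin{equation}\label{eq:utility}
Y^{u,u'}_t=\ln X+\int_t^TH(s,Y_s^{u,u'},V_s^{u,u'},u_s,u'_s)\,ds-\int_t^TV_s^{u,u'}dW_s ,
\end{equation}
and $X\in\mathcal L^\infty(\F_T)$. Equivalently, the utility solves a GBSDE. We assume:
\begin{itemize}
\item[(H)] $H$ is predictable, continuous in $(y,v,u,u')$ and quasi-concave in $u$. For some constant $C$ we have $|H(t,0,0,u,u')|\le C$ and
\[
|H(t,y,v,u,u')-H(t,y',v',u,u')|\le C|y-y'|+C(1+|v|+|v'|)|v-v'| .
\]
\end{itemize}
Under (H), equation \eqref{eq:utility} has a unique bounded solution, and $\int V^{u,u'}dW$ is a BMO martingale (\cite{K00}, \cite[Chapter 7]{Z17}). The classical game with bounded drift $\nu$ and bounded running reward $r$ is the case $H=r(t,u,u')+\nu(t,u,u')\cdot v$. With finitely many actions played in mixed strategies, $\mathcal U$ is a simplex and this $H$ is affine in $u$.

\subsection{Verification and equilibrium}
\begin{theorem}\label{th:game}
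Under (H) there is a symmetric subgame perfect equilibrium: a strategy $u^*$ such that $Y_t^{u,u^*}\le Y_t^{u^*,u^*}$ for all strategies $u$ and all $t\in[0,T]$.
\end{theorem}
\begin{proof}
\emph{Step 1: The set-valued driver.}
Let $\mathcal R_t(x,u'):=\argmax_{u\in\mathcal U}H(t,x,u,u')$ and
\[
F_t(x):=\{H(t,x,u,u):\ u\in\mathcal R_t(x,u)\}.
\]
The best response map $\mathcal R_t$ has closed graph and nonempty convex values. So $F_t(x)\neq\emptyset$ by Kakutani's theorem. The graph of $F_t$ is the zero set of
\[
(x,\vartheta)\mapsto\min_{u}\Big\{|\vartheta-H(t,x,u,u)|+\max_{\tilde u}H(t,x,\tilde u,u)-H(t,x,u,u)\Big\}.
\]
This function is predictable and continuous, so (F1) and (F3) hold.

\emph{Step 2: Condition (IV).}
The argument is a form of Browder's continuation principle \cite{Br60}. Let $\vartheta$ be trapped at $x$ and let $\eps>0$. Choose $x_0,x_1$ within $\eps$ of $x$ such that $F^+(x_0)<\vartheta+\eps$ and $F^-(x_1)>\vartheta-\eps$. For $\lambda\in[0,1]$ put $x_\lambda:=(1-\lambda)x_0+\lambda x_1$ and $\vartheta_\lambda:=\vartheta+(1-2\lambda)\eps$. Let $\Pi$ be the projection of $\R$ onto $[0,1]$. By Kakutani's theorem, the map
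\[
(\lambda,u)\mapsto\big\{\Pi\big(\lambda+\vartheta_\lambda-H(t,x_\lambda,u,u)\big)\big\}\times\mathcal R_t(x_\lambda,u)
\]
has a fixed point $(\lambda,u)$. There $H(t,x_\lambda,u,u)\in F_t(x_\lambda)$. The choice of $x_0$ and $x_1$ excludes $\lambda=0$ and $\lambda=1$. Hence $H(t,x_\lambda,u,u)=\vartheta_\lambda$. Letting $\eps\downarrow0$ and using the closed graph, we obtain $\vartheta\in F_t(x)$.

\emph{Step 3: Verification.}
Corollary~\ref{cor:growth} gives a bounded solution $Y$ of \eqref{eq:inc} with $\xi=\ln X$. Select a predictable $u^*$ with $u^*\in\mathcal R(Y,V,u^*)$ and $\theta=H(\cdot,Y,V,u^*,u^*)$. Then $Y=Y^{u^*,u^*}$. For any strategy $u$ we have $H(\cdot,Y,V,u,u^*)\le\theta$. By (H), the bounded process $Y-Y^{u,u^*}$ therefore solves a linear BSDE with zero terminal value, a nonnegative free term, a bounded coefficient in $y$ and a BMO coefficient in $v$. By Girsanov's theorem it is nonnegative.
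\end{proof}

\begin{example}[A partnership]
Let $n=1$. Each of two partners works or rests, and $u\in[0,1]$ is the probability of working. Work costs $2$ per unit of time. The drift of output is $0$, $1$ or $3$ when none, one or both of them work. Thus $H=(u+u'+uu')v-2u$. The symmetric static equilibria have the payoffs
\[
0\quad(v\le2),\qquad 2-v\quad(1\le v\le2),\qquad 3v-2\quad(v\ge1).
\]
This folded graph has no continuous selection. By Theorem~\ref{th:iff}, each piecewise continuous selection fails to be solvable for some bounded terminal payoff at time $T$. In particular, always coordinating on the best static equilibrium is not feasible in general. Nevertheless, Theorem~\ref{th:game} gives an equilibrium for every bounded terminal payoff.
\end{example}

\section{Applications to Return Risk Measures and Hedging}\label{sec:risk}
\subsection{Structural properties}
In \cite{LRZ}, positively homogeneous risk measures are generated by GBSDEs whose driver does not depend on $y$. We consider the deterministic case
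\begin{equation}\label{eq:GBSDE}
-\frac{d\tilde\rho_t}{\tilde\rho_t}=g(Z_t)\,dt-Z_t\,dW_t,\qquad\tilde\rho_\tau=X,
\end{equation}
where $g$ is any Borel function with $|g(z)|\le C(1+|z|^2)$. Solvability is understood as in Corollary~\ref{cor:fiber}. Let $a,b$ be given by \eqref{eq:ab} for the map $z\mapsto\{g(z)\}$.

\begin{corollary}\label{cor:borel}
Equation \eqref{eq:GBSDE} is solvable if and only if, at every $z$, either $a(z)<b(z)$ or $a(z)=b(z)=g(z)$. If the continuity points of $g$ are dense, in particular if $g$ is of Baire class one, then \eqref{eq:GBSDE} is solvable if and only if $g$ is continuous.
\end{corollary}
\begin{proof}
The logarithmic equation has driver $g(v)+|v|^2/2$, and adding a continuous function does not affect (IV). So the first claim is Theorem~\ref{th:iff}.

At a continuity point of $g$ we have $F^-=F^+=g$. If these points are dense, then $b\le a$ everywhere, and (IV) becomes $a=b=g$. This forces $g$ to be both upper and lower semicontinuous. Conversely, a continuous $g$ satisfies $a=b=g$.
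\end{proof}

Thus, within this class, the continuity assumption of \cite{LS97,K00} is not only sufficient but necessary.

\subsection{Examples}
\begin{example}[Two discontinuous drivers]
The driver $g=\mathbb I_{\{|z|>1\}}$ adds a fixed charge above a volatility threshold. It does not generate a risk measure on $\mathcal L^\infty(\F_T)$: by Theorem~\ref{th:iff}, some $X\in\mathcal L^\infty(\F_T)$ admits no solution with $\ln\tilde\rho$ bounded. In contrast, the nowhere continuous driver $g=\mathbb I_{\mathbb Q^n}$ has $a\equiv0$ and $b\equiv1$, so its equation is solvable.
\end{example}

\begin{example}[Completeness under price impact]
A large investor holds the proportions $\pi\in\R^n$ of wealth in risky assets, and wealth evolves as
\[
\frac{dY_t}{Y_t}=\big(r+\pi_t\cdot\nu\big)(t,Y_t,\pi_t)\,dt+\big(\Sigma(t,Y_t,\pi_t)\pi_t\big)\cdot dW_t .
\]
Suppose that $r,\nu,\Sigma$ are predictable and continuous in $(y,\pi)$, that $r,\nu$ are bounded, and that $|\Sigma u|\ge K|u|$ for all $u\in\R^n$ and some $K>0$. No monotonicity in $\pi$ is assumed. The homotopy $\pi\mapsto\Sigma(t,y,\lambda\pi)\pi$, $\lambda\in[0,1]$, is proper and joins an invertible linear map to $g_2/y$. So the degree is $\pm1$. Condition (G1) holds with $\beta=0$, any $\delta>0$ and a constant $\alpha$. By Theorem~\ref{th:2D}, every claim $X>0$ with $X,X^{-1}\in L^p$ for some $p>1$ can be replicated exactly with positive wealth.
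\end{example}

\appendix
\section{Appendix}\label{app}
We use the following consequence of Fatou's lemma. Let $u^k$ be absolutely continuous functions on an interval that converge pointwise to $u$, and suppose that $|\dot u^k|$ is dominated by a fixed integrable function. Then $u$ is absolutely continuous, and
\begin{equation}\label{eq:fatou}
\liminf_k\dot u^k\le\dot u\le\limsup_k\dot u^k\quad\text{almost everywhere.}
\end{equation}
Indeed, the integrated inequalities hold on every subinterval.

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Pass to a subsequence along which, almost surely, $\sum_k\|V^k-V\|_{L^2(0,T)}<\infty$ and $\int V^kdW\to\int V\,dW$ uniformly. Then $V^k\to V$ a.e., and $\sup_k|V^k|^2$ is pathwise integrable. By the growth bound, so is $\sup_k|\theta^k|$. The functions $\int_0^t\theta^k_sds=Y_0^k-Y_t^k+\int_0^tV_s^kdW_s$ converge pointwise, so \eqref{eq:fatou} applies path by path. Their limit is adapted and absolutely continuous, and its left derivative provides a predictable $\theta$.
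\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
Define $\psi_t(\lambda):=c_t$ for $\lambda\le0$, $\psi_t(\lambda):=\Phi_t^+(\lambda)$ for $0<\lambda\le1$, and $\psi_t(\lambda):=-c_t$ for $\lambda>1$. This function is upper semicontinuous in $\lambda$. Hence the predictable fields
\[
\psi_t^k(\lambda):=\sup_{\lambda'}\{\psi_t(\lambda')-kc_t|\lambda-\lambda'|\}
\]
decrease to $\psi_t$. They are bounded by $c_t$ and are $kc_t$-Lipschitz. So the equation $\dot\lambda^k=\psi^k(\lambda^k)$ with $\lambda^k_\sigma=0$ has a unique solution on $[\sigma,\tau)$. It is adapted, by Picard iteration, and it is nonincreasing in $k$, by comparison.

Let $\lambda$ be the limit. For $k\ge j$ we have $\psi(\lambda^k)\le\dot\lambda^k\le\psi^j(\lambda^k)$. Therefore \eqref{eq:fatou} gives
\[
\psi_*(\lambda)\le\dot\lambda\le\psi(\lambda)\quad\text{a.e.},
\]
where $\psi_*$ is the lower semicontinuous envelope of $\psi$. Thus $\dot\lambda=c$ on $\{\lambda<0\}$ and $\dot\lambda=-c$ on $\{\lambda>1\}$, so $\lambda$ never leaves $[0,1]$. Finally, $\psi=\Phi^+$ on $(0,1]$, and $\psi_*\ge\Phi^-$ on $[0,1)$ because $\Phi^-$ is lower semicontinuous.
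\end{proof}

\end{document}
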